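# Does the yield ratio $\pi^-/\pi^+$ determine the charge and the pion source in heavy-ion collisions?

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Coulomb wave function formula for the yield ratio $\pi^-/\pi^+$ is nearly invariant under a common rescaling of the central charge $Z_{\rm eff}$ and the source size $\beta$. It is shown that this quasi-scaling hides no exact ambiguity, even when the shape of the source is left free. The ratio in any open region of momenta determines $Z_{\rm eff}$, the unknown normalization and the entire three-dimensional source, provided the tail of the source is at most Gaussian. No symmetry and no smallness of the charge are assumed. The quasi-scaling itself is also proved, with an explicit error bound. Its violation is of order $1/(Z_{\rm eff}\beta)$, and this order is exact.

&nbsp;

An excess of $\pi^-$ over $\pi^+$ at small transverse mass has been seen at the AGS and the SPS [1] and, with high statistics, by HADES [2]. It is attributed to the Coulomb field of the stopped nucleons [3], the central charged fragment (CCF) of charge $Z_{\rm eff}$. Osada, Sano, Biyajima and Wilk [4] averaged the squared Coulomb wave function over a Gaussian source of size $\beta$. They found numerically that the yields obey

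$$N^{\pm}(\lambda Z_{\rm eff},\lambda\beta)\approx N^{\pm}(Z_{\rm eff},\beta).\tag{1}$$

They concluded that the two parameters could be separated, if at all, only at extremely small $m_T-m_\pi$.

Eq. (1) was examined further in [5] by comparing numerical expansion coefficients, and $\beta$ was then taken from interferometry. Later analyses added the expansion of the fireball and extracted a freeze-out time, a radius or a mean potential for an assumed geometry [2,6]. Sources of free shape are treated in femtoscopic imaging [7,8], and efficient formulas for the Coulomb integrals now exist [9]. In imaging, however, the charges are known and the observable is linear in the source. Here the charge is unknown and only a quotient of two integrals is measured. To our knowledge no uniqueness theorem is available for this problem. We prove one in the model of [4], and then determine how accurately eq. (1) holds.

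Consider a pion of momentum $\mathbf p=p\,\mathbf n$ in the rest frame of the CCF. Put $k=Z_{\rm eff}\,m_\pi\alpha>0$ and $\eta=k/p$. The wave functions [10], the yields and the measured ratio are

$$\psi_\pm=\Gamma(1\pm i\eta)\,e^{\mp\pi\eta/2}e^{i\mathbf p\cdot\mathbf r}F\big(\mp i\eta,1,i(pr-\mathbf p\cdot\mathbf r)\big),$$

$$N^\pm(\mathbf p)=\int\rho(d^3r)\,|\psi_\pm|^2,\qquad R(\mathbf p)=c\,\frac{N^-(\mathbf p)}{N^+(\mathbf p)}.\tag{2}$$

Here $F$ is the confluent hypergeometric function and $c>0$ is an unknown normalization, such as the one needed for the E866 data in [4]. The source $\rho$ is any probability distribution satisfying

$$\int\rho(d^3r)\,e^{\varepsilon r^2}<\infty\quad\text{for some }\varepsilon>0.\tag{3}$$

This admits deformed and displaced Gaussians, their finite mixtures, and every source of bounded extent. Our main result is the following.

*If two sets $(c_1,k_1,\rho_1)$ and $(c_2,k_2,\rho_2)$ obeying eq. (3) give the same $R(\mathbf p)$ on a nonempty open set of momenta, then $c_1=c_2$, $k_1=k_2$ and $\rho_1=\rho_2$. For spherically symmetric sources any interval of $p$ suffices, for instance any interval of $m_T$ at fixed rapidity.*

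The proof continues the yields to imaginary momentum. There the opposite signs of the two interactions lead to a maximum principle.

We first express the yields through the $s$-wave alone. Fix $\mathbf n$ and let $\sigma$ be the distribution of $s=(r-\mathbf n\cdot\mathbf r)/2\in[0,r]$. The function $u_\pm(s)=s\,e^{-ips}F(1\mp i\eta,2,2ips)$ solves [11]

$$u_\pm''=(\pm2k/s-p^2)\,u_\pm,\qquad u_\pm(0)=0,\quad u_\pm'(0)=1,\tag{4}$$

and is real for real $p^2$. Comparison of power series gives $u_\pm'-ipu_\pm=e^{-ips}F(\mp i\eta,1,2ips)$. By eq. (4) the derivative of $u_\pm'^2+p^2u_\pm^2$ is $\pm2k(u_\pm^2)'/s$. Hence

$$|F(\mp i\eta,1,2ips)|^2=u_\pm'^2+p^2u_\pm^2=1\pm2k\Big[\frac{u_\pm^2(s)}{s}+\int_0^s\frac{u_\pm^2(t)}{t^2}\,dt\Big].\tag{5}$$

Averaging over $\sigma$, with the Gamow factor $G(\eta)=2\pi\eta/(e^{2\pi\eta}-1)$, we obtain

$$N^\pm=G(\pm\eta)\,\Phi_\pm,\qquad\Phi_\pm=1\pm2kS_\pm,\qquad S_\pm=\int\Big(\frac{u_\pm(s)}{s}\Big)^2M(ds),\tag{6}$$

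where

$$M(ds)=s\,\sigma(ds)+\sigma\big((s,\infty)\big)\,ds\tag{7}$$

is a finite positive measure with no mass at $s=0$.

The Taylor coefficients of $u_\pm/s$ obey $j(j+1)a_j=\pm2ka_{j-1}-p^2a_{j-2}$. They are polynomials in $p^2$, and $|a_j|\le(k+|p|)^j/j!$ by induction. In view of eq. (3), $\Phi_\pm$ are therefore entire functions of $p$. By eq. (5) they are positive for $p>0$. We also need Euler's integral for $F$, which reads

$$\frac{u_\pm(s)}{s}=\int_0^1d_{\pm\nu}(t)\,e^{-ips(1-2t)}dt,\qquad d_\nu(t)=\frac{\sin\pi\nu}{\pi\nu}\Big(\frac{1-t}{t}\Big)^{\nu},\qquad\nu=\frac{ik}{p},\tag{8}$$

for $|{\rm Re}\,\nu|<1$. As $p\to+\infty$ this is uniformly bounded and tends to zero for each $s>0$. Thus $\Phi_\pm\to1$.

The charge and the normalization follow at once. We have $R=c\,e^{2\pi k/p}\,\Phi_-/\Phi_+$. If two ratios agree on an interval of $p$, then $e^{2\pi(k_1-k_2)/p}$ is a quotient of entire functions. It cannot have an essential singularity at $p=0$, so $k_1=k_2=k$. The limit $p\to\infty$ then gives $c_1=c_2$. What remains is

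$$\Phi_-^{(1)}\Phi_+^{(2)}=\Phi_+^{(1)}\Phi_-^{(2)}\quad\text{for all complex }p.\tag{9}$$

We shall deduce that $M_1=M_2$. There is nothing to prove if both vanish, so let $M_1\ne0$.

Put $p=i\kappa$ with $\kappa>2k$. Then $\nu=k/\kappa$ is real and $d_{\pm\nu}$ are probability densities on $(0,1)$. Let $f_\nu$ be the convolution of $d_\nu$ with itself. Squaring eq. (8) gives, for $j=1,2$,

$$S^{(j)}_\pm=\int_0^2f_{\pm\nu}(v)\,L_j\big(\kappa(1-v)\big)\,dv,\qquad L_j(x)=\int e^{2xs}M_j(ds).\tag{10}$$

In particular $S_-^{(1)}\ge L_1(\kappa/2)\int_0^{1/2}f_{-\nu}\,dv\to\infty$ as $\kappa\to\infty$, while $\Phi_+^{(j)}\ge1$. By eq. (9) the quantity $Q(\kappa)=-\Phi_-^{(j)}/\Phi_+^{(j)}$ is the same for both sources, and it is *positive* for large $\kappa$. Its definition can be rewritten as

$$S_-^{(j)}-Q\,S_+^{(j)}=\frac{1+Q}{2k}.$$

Let $x_0>0$ be a constant, to be chosen below, and let $\kappa>x_0$. The region $\kappa(1-v)\le x_0$ contributes at most $L_j(x_0)$ to each integral (10). Therefore

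$$\Big|\int_{x_0}^\kappa K(x)L_j(x)\,dx\Big|\le C\kappa\,(1+Q),\qquad K(x)=f_{-\nu}(v)-Qf_\nu(v),\quad v=1-\frac x\kappa.\tag{11}$$

Here and below $C$ denotes constants independent of $\kappa$.

The decisive property of this kernel is that $x^2K''(x)$ is positive and increasing, whatever the value of $Q>0$. To see this, write for $0<v<1$

$$f_\nu(v)=v^{1-2\nu}h(\nu,v),\qquad h=\Big(\frac{\sin\pi\nu}{\pi\nu}\Big)^2\int_0^1\Big[\frac{(1-v\theta)(1-v+v\theta)}{\theta(1-\theta)}\Big]^\nu d\theta .$$

For complex $|v|<1$ the bracket has modulus between $1$ and $4/[\theta(1-\theta)]$, and argument in $(-\pi,\pi)$. So $h$ is analytic and bounded for $|\nu|\le\frac12$, $|v|<1$. Expanding in $\nu$,

$$h=1+\nu h_1(v)+\nu^2h_2(\nu,v),\qquad h_1=-\frac{2(1-v)\ln(1-v)}{v},$$

with $h_1$ and $h_2$ bounded in that domain. By Cauchy's estimate their $n$-th derivatives in $v$ are $O((1-v)^{-n})$ for $0\le v<1$. Now

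$$v^{1+2\nu}f_\nu''=-2\nu(1-2\nu)h+2(1-2\nu)\,v\,\partial_vh+v^2\partial_v^2h .$$

The term linear in $\nu$ has coefficient $-2+v(vh_1)''=-2/(1-v)$. Consequently, for either sign of $\nu$,

$$f_\nu''(v)=-\frac{2\nu\,v^{-1-2\nu}}{1-v}\,E_\nu(v),\qquad E_\nu=1+O\Big(\frac{|\nu|}{1-v}\Big),\qquad\partial_vE_\nu=O\Big(\frac{|\nu|}{(1-v)^2}\Big),\tag{12}$$

with absolute constants. Substitution in eq. (11) gives

$$P(x)\equiv x^2K''(x)=\frac{2k}{\kappa^2}\Big[v^{-1+2\nu}\,xE_{-\nu}+Q\,v^{-1-2\nu}\,xE_\nu\Big].\tag{13}$$

Since $|\nu|/(1-v)=k/x$, both $E_{\pm\nu}-1$ and $x\,\partial_xE_{\pm\nu}$ are $O(k/x)$. Choose $x_0$ so large that $E_{\pm\nu}\ge\frac12$ and $\partial_x(xE_{\pm\nu})>0$ for $x_0\le x<\kappa$. This choice does not depend on $\kappa$. The factors $v^{-1\pm2\nu}$ exceed $1$ and increase with $x$. Hence

$$P\text{ increases on }[x_0,\kappa),\qquad P(x_0)\ge\frac{kx_0(1+Q)}{\kappa^2}.\tag{14}$$

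We now compare the two sources. Define

$$V_j(x)=\int_{x_0}^x(x-t)L_j(t)\,dt,\qquad W_j(x)=\int_{x_0}^x\frac{V_j(t)}{t^2}\,dt,$$

and let $L$, $V$, $W$ denote the sums over $j=1,2$. Put

$$\varphi=V_1/V\in[0,1],\qquad J=\varphi W-W_1 .$$

Then $J(x_0)=0$ and $J'=\varphi'W$. The function $J$ vanishes identically when $M_1$ and $M_2$ are proportional. We show that eq. (11) forces it to grow at most like a power.

The function $U(x)=\varphi(\kappa)V(x)-V_1(x)$ satisfies $U(x_0)=U'(x_0)=U(\kappa)=0$. Moreover $U''=\varphi(\kappa)L-L_1$, so eq. (11) bounds $\int KU''dx$. Near $x=\kappa$ we have $K=O(v^{1-2\nu})$ and $K'=O(v^{-2\nu})$. Two partial integrations therefore leave no boundary terms, and a third gives

$$\int_{x_0}^\kappa KU''dx=\int_{x_0}^\kappa P(x)\big[\varphi(\kappa)-\varphi(x)\big]dW(x)=P(x_0)J(\kappa)+\int_{x_0}^\kappa H(t)\,dP(t).\tag{15}$$

Here $H(t)=\int_t^\kappa[\varphi(\kappa)-\varphi(x)]\,dW(x)$, which equals $J(\kappa)$ at $t=x_0$ and is $O((\kappa-t)^2)$ near $\kappa$. For $t>x_0$ we integrate by parts twice more, using $\varphi'=J'/W$:

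$$H(t)=\int_t^\kappa J'(x)\Big[1-\frac{W(t)}{W(x)}\Big]dx=W(t)\int_t^\kappa\big[J(\kappa)-J(x)\big]\frac{dW(x)}{W(x)^2}.\tag{16}$$

Suppose that $\kappa$ is large and that $|J|$ attains its maximum over $[x_0,\kappa]$ at $\kappa$. By eqs. (14) and (16), the two terms on the right of eq. (15) cannot then have opposite signs. It follows that

$$\frac{kx_0(1+Q)}{\kappa^2}\,|J(\kappa)|\le C\kappa\,(1+Q).$$

The unknown factor $1+Q$ cancels. The maximum of $|J|$ over any interval $[x_0,x]$ is attained either in a fixed bounded range or at such a point $\kappa\le x$. Therefore

$$J(x)=O(x^3)\qquad(x\to\infty).\tag{17}$$

On the other hand $W$ grows at least exponentially. Indeed, $\ln L$ is convex, so $L'\ge bL$ for $x\ge0$ with $b=L'(0)/L(0)>0$. Integration gives $V'\ge bV$. Taking also $x_0\ge4/b$, we get $(V/x^2)'\ge\frac b2V/x^2$ and then $W'\ge\frac b2W$.

Since $(W_1/W)'=JW'/W^2$, eq. (17) shows that $W_1/W$ has a limit $\gamma\in[0,1]$, and that

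$$\Big|\frac{W_1(x)}{W(x)}-\gamma\Big|\le C\int_x^\infty t^3\frac{dW}{W^2}=C\Big[\frac{x^3}{W(x)}+3\int_x^\infty\frac{t^2dt}{W(t)}\Big]=O\Big(\frac{x^3}{W(x)}\Big).$$

In other words,

$$\Psi(x)\equiv W_1(x)-\gamma W(x)=O(x^3).\tag{18}$$

To extend this bound off the real axis we use the Gaussian tail. The function $\Psi(z)$ is analytic for ${\rm Re}\,z>0$. Write $z=x_0+\xi+i\zeta$ with $\xi\ge0$. Integrating along straight segments gives $|W_j(z)|\le|z|\,L_j({\rm Re}\,z)$. By eq. (3) there is then an $A>0$ such that $|\Psi(z)/z^3|\le Ce^{A\xi^2}$.

In the quadrant $\zeta\ge0$ multiply $\Psi/z^3$ by $e^{i\tau(z-x_0)^2}$, $\tau>0$, whose modulus is $e^{-2\tau\xi\zeta}$. On the line $\zeta=0$, and in the region $2\tau\zeta\ge A\xi$, the product is bounded by a constant independent of $\tau$. The remaining sector has an opening smaller than $\pi/2$, so the Phragmén–Lindelöf theorem [12] gives the same bound there. Letting $\tau\to0$ and using complex conjugation, we find that $\Psi/z^3$ is bounded for ${\rm Re}\,z\ge x_0$.

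By Cauchy's estimate the entire function $L_1-\gamma L=(z^2\Psi')''$ is now polynomially bounded for ${\rm Re}\,z\ge x_0+1$. In the opposite half-plane it is bounded, directly from eq. (10). It is thus a polynomial. It tends to zero as $z\to-\infty$, so it vanishes identically.

Hence $M_1=\gamma(M_1+M_2)$, that is, $M_2=\gamma'M_1$ for some $\gamma'\ge0$. Inserting this in eq. (9) gives

$$2k(\gamma'-1)\big(S_+^{(1)}+S_-^{(1)}\big)=0.$$

The last factor is positive, so $\gamma'=1$ and $M_1=M_2$.

It remains to recover $\rho$. By eq. (7), $\int s^jM(ds)=\frac{j+2}{j+1}\int s^{j+1}\sigma(ds)$. The two sources therefore have the same moments

$$\int\rho(d^3r)\,(r-\mathbf n\cdot\mathbf r)^j,\qquad j=0,1,2,\dots\tag{19}$$

This holds for an open set of directions and, the moments being polynomials in $\mathbf n$, for all directions. For spherically symmetric sources one direction is enough.

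We project eq. (19) on a spherical harmonic $Y_{lm}(\mathbf n)$, as is done in imaging [8]. The result is $\int\rho(d^3r)\,r^jY_{lm}(\hat{\mathbf r})$ multiplied by

$$2\pi\int_{-1}^1(1-t)^jP_l(t)\,dt=2\pi\,\frac{(-1)^l\,2^{j+1}(j!)^2}{(j-l)!\,(j+l+1)!}\ne0\qquad(l\le j),$$

where $P_l$ is the Legendre polynomial. Every polynomial in the components of $\mathbf r$ is a combination of the functions $r^jY_{lm}$ with $l\le j$. So all moments of $\rho_1$ and $\rho_2$ agree. By eq. (3) their Fourier transforms are entire, hence equal, and $\rho_1=\rho_2$. This completes the proof.

&nbsp;

The valleys of $\chi^2$ found in [4] thus cannot reflect an exact degeneracy, and we now calculate how nearly degenerate they are. Let $\rho(r)$ be spherically symmetric, smooth on $[0,\infty)$ and rapidly decreasing together with its derivatives. The Gaussian source of [4] and the exponential source of [5] both qualify. Put

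$$r_c=2k/p^2,\qquad w(r)=1\mp r_c/r,\qquad\hat\rho=4\pi r^2\rho,$$

where the upper sign refers to $\pi^+$. The classical yield [8,13]

$$N^\pm_{\rm cl}=\int_{w>0}\hat\rho\,w^{1/2}\,dr$$

is exactly invariant under $k\to\lambda k$, $\rho(r)\to\lambda^{-3}\rho(r/\lambda)$.

For an isotropic source $s$ is uniform on $[0,r]$ at given $r$. By eqs. (4) and (5) the angular average of $|\psi_\pm|^2$ is

$$D(r)=G(\pm\eta)\Big[1\pm2k\int_0^r\frac{u^2}{t^2}\,dt\Big]=G(\pm\eta)\big[u'^2+p^2wu^2\big].$$

The function $y=G(\pm\eta)p^2u^2$ is the square of the regular Coulomb function. Thus $y$ and $y'$ are bounded and $D(\infty)=1$ [11]. Differentiation gives

$$D'=w'y,\qquad D-aD'=\frac{y''}{2p^2},\qquad a=\frac{2w}{w'}.\tag{20}$$

The first relation is known from atomic physics [14].

Define

$$\chi(r)=\frac{1}{a\,|w|^{1/2}}\int_{r_0}^r|w|^{1/2}\hat\rho\,dt,\tag{21}$$

with $r_0=r_c$ for $\pi^+$ and $r_0=0$ for $\pi^-$. It solves $\chi+(a\chi)'=\hat\rho$, and $a\chi$ runs from $0$ at the origin to $N^\pm_{\rm cl}$ at infinity. It is smooth at the turning point, as one sees by using $w$ as the integration variable. For $r\to\infty$ one has $r^2\chi''=O(r^{-2})$. For $r\to0$, $\chi$ is $O(r^{-1/2})$ for $\pi^+$ and $O(r^2)$ for $\pi^-$, and so is $r^2\chi''$.

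Insert $\hat\rho=\chi+(a\chi)'$ in $N^\pm=\int\hat\rho D\,dr$ and integrate by parts using eq. (20). Since $y=O(r^2)$ at the origin, the only boundary term is $N^\pm_{\rm cl}$. The remainder is $\int\chi''y\,dr/(2p^2)$. For the rescaled charge and source this gives the exact formula

$$N^\pm(\lambda)-N^\pm_{\rm cl}=\frac{1}{4k\lambda^2}\int_0^\infty r^2\chi''(r)\,|dD_\lambda(r)|.\tag{22}$$

Here $\chi$ belongs to $\lambda=1$, and $D_\lambda(r)$ is $D(\lambda r)$ calculated with the charge $\lambda k$.

Introduce the weights $\omega_+=\max\{1,(r_c/r)^{1/2}\}$ and $\omega_-=\min\{1,r^2/r_c^2\}$. We claim that $\int\omega_\pm|dD_\lambda|\le2$ for every $\lambda$.

For $\pi^+$, $D_\lambda$ is positive and increases to $1$. Under the barrier $u$ is convex, so $D'\propto(u/r)^2$ increases while $\omega_+$ decreases. Chebyshev's integral inequality bounds the part $r<r_c$ by $2D_\lambda(r_c)$. The rest equals $1-D_\lambda(r_c)$.

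For $\pi^-$, $D_\lambda$ decreases to $1$. Also $(D/w)'=-w'G(-\eta)u'^2/w^2\ge0$, so that $D_\lambda-1\le r_c/r$. The integral equals $\int_0^{r_c}2r\,r_c^{-2}(D_\lambda-1)\,dr\le2$.

Eq. (22) therefore yields, for all $\lambda>0$,

$$\big|N^\pm(\lambda)-N^\pm_{\rm cl}\big|\le\frac{B_\pm}{2k\lambda^2},\qquad B_\pm=\sup_{r>0}\frac{r^2|\chi''(r)|}{\omega_\pm(r)}<\infty.\tag{23}$$

This proves the quasi-scaling (1). On dimensional grounds $B_\pm$ is $1/\beta$ times a function of $r_c/\beta$, so the small parameter is $1/(k\beta)$.

The leading violation follows from the same formula. Apply eq. (23) to smooth test sources of compact support. Since $D_\lambda$ is monotone, it converges pointwise as $\lambda\to\infty$, to $w^{1/2}$ where $w>0$ and to zero elsewhere.

We may pass to this limit in eq. (22), because the neighbourhood of the origin is negligible. For $\pi^+$ its weighted mass is at most $2D_\lambda(r_c)\to0$. For $\pi^-$ the interval $(0,\delta)$ has weighted mass at most $2\delta/r_c$. Hence

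$$\lambda^2\big(N^\pm(\lambda)-N^\pm_{\rm cl}\big)\to\frac1{4p^2}\int\chi''q\,dr,$$

where $q=w^{-1/2}$ for $w>0$ and $q=0$ otherwise.

Because $w$ is harmonic for $r>0$, we have $\Delta q=\frac34w'^2w^{-5/2}$ and

$$\Delta q-a(\Delta q)'=\tfrac92w'^2w^{-5/2}-3w''w^{-3/2}=6q''.$$

At the turning point the powers of $w$ are understood as the usual finite-part distributions. Partial integration, again without boundary terms, gives $6\int\chi''q\,dr=\int\hat\rho\,\Delta q\,dr=\int d^3r\,q\,\Delta\rho$. We arrive at

$$N^\pm(\lambda)=N^\pm_{\rm cl}+\frac{1}{24\lambda^2p^2}\int_{w>0}d^3r\,\frac{\Delta\rho}{\sqrt{1\mp r_c/r}}+o(\lambda^{-2})\tag{24}$$

at fixed $p$. The correction has the form expected from the Wigner–Kirkwood expansion [15]. Eqs. (22) and (23) justify it despite the Coulomb singularity and the turning point.

For the Gaussian source, $\rho\propto e^{-r^2/2\beta^2}$, eq. (24) gives

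$$\ln R(\lambda)=\ln R_{\rm cl}+\frac{r_c/\beta}{48\,k\beta\,\lambda^2}\,(X_--X_+)+o(\lambda^{-2}),\qquad X_\pm=\frac{\langle(r^2/\beta^2-3)\,w^{-1/2}\rangle}{\langle w^{1/2}\rangle},\tag{25}$$

where the brackets denote integration with $\rho$ over the region $w>0$.

For $\pi^-$ we have $w>1$, so $X_-<\langle r^2\rangle/\beta^2=3$. For $\pi^+$ we have $w<1$ and $r>r_c$, so $X_+>3$ whenever $r_c>\sqrt6\,\beta$. The difference $X_--X_+$ is analytic in $r_c>0$, as the substitution $r=r_ct$ shows. It therefore vanishes at most at isolated momenta. At all other momenta the rate $\lambda^{-2}$ is exact, and the violation of eq. (1) is not confined to the threshold.

At threshold the violation is not even small. Eq. (6) gives $\ln R=2\pi\lambda k/p+O(1)$ as $p\to0$ at fixed $\lambda$, which accounts for the breakdown noticed in [4].

Summarizing: in the Coulomb wave function model the ratio $\pi^-/\pi^+$, known in an arbitrarily small open region of momenta, fixes the central charge, the normalization and the full three-dimensional source. Neither interferometry nor data at extremely small $m_T-m_\pi$ are required in principle. The difficulty met in [4] is one of precision. For a given shape of the source, the classical part of the ratio depends only on $Z_{\rm eff}/\beta$, and the term that separates the two parameters is of order $1/(Z_{\rm eff}\beta)$, eqs. (23)–(25).

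The uniqueness theorem concerns exact data, and we have given no stability estimate for reconstructing a source of free shape. It does not cover exponential or Lévy tails, which violate eq. (3). As in [4], the CCF is a static point charge, the motion is nonrelativistic, and both pion charges share one momentum-independent source. Expanding charge distributions [2,6] require a separate treatment.

&nbsp;
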